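\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CH}{\mathbb{CH}^2}
\newcommand{\Ccal}{\mathcal{C}}

\begin{document}

\title{Monotone iteration and minimal Lagrangian surfaces in $\CH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Loftin and Lucia on equivariant
minimal Lagrangian immersions in $\CH$ with prescribed conformal structure $\sigma$
and holomorphic cubic differential $tq$. We prove it in sharp form: there are at
least two immersions for $0<t<T_0$, exactly one for $t=T_0$, and none for $t>T_0$.
The two immersions come from a single monotone iteration, started at two different
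constants. Neither the continuity method nor the mountain pass theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A minimal Lagrangian surface in the complex hyperbolic plane $\CH$ is determined by
its induced metric and a holomorphic cubic differential. When the surface is
equivariant under a closed surface group, both objects descend to a closed Riemann
surface. It is then natural to prescribe the conformal structure and the cubic
differential, and to ask how many immersions realize them. Uhlenbeck \cite{Uhl83}
raised this question for minimal surfaces in hyperbolic three-manifolds. In $\CH$,
Loftin and McIntosh \cite{LM13} reduced it to the equation
\begin{equation}\label{e}
F(u,t):=\Delta u+2-2e^u-16t^2\|q\|^2e^{-2u}=0,
\end{equation}
which they solved for small $t$.

The following notation is in force throughout.
\begin{enumerate}
\item $\Sigma$ is a closed oriented surface of genus $g\ge2$, with conformal
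structure $\sigma$ and universal cover $\tilde\Sigma$.
\item $g_\sigma$ is the hyperbolic metric of $\sigma$, and $\Delta$ is its
Laplacian. Integrals are taken against its area form, of total mass $A=4\pi(g-1)$.
\item $q\,dz^3\not\equiv0$ is a holomorphic cubic differential on
$(\Sigma,\sigma)$. We put $\|q\|=|q|/g_\sigma^{3/2}$ and $V=16\|q\|^2$, so that $V$
is smooth, $V\ge0$ and $V\not\equiv0$.
\item The parameter $t$ is nonnegative. A \emph{solution at $t$} is a smooth
function $u$ on $\Sigma$ with $F(u,t)=0$.
\end{enumerate}
We prove the following.

\begin{theorem}\label{main}
There is a constant $T_0=T_0(\sigma,q)\in(0,\infty)$ such that, up to isometries of
$\CH$, the data $(\sigma,tq)$ are realized by
\begin{enumerate}
\item at least two equivariant minimal Lagrangian immersions $\tilde\Sigma\to\CH$
if $0<t<T_0$;
\item exactly one if $t=T_0$;
\item none if $t>T_0$.
\end{enumerate}
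\end{theorem}

This contains the main theorem of Huang, Loftin and Lucia
\cite[Theorem 1.1]{HLL13}, which gives (i), existence in (ii), and nonexistence
beyond a second constant $T$. Their $T_0$ is the endpoint of the branch of stable
solutions, and we check in \S5 that it is the same as ours.

The proof in \cite{HLL13} follows the stable branch by the continuity method. It
reaches the endpoint through an a priori estimate that combines stability, the
orders of the zeros of $q$, a Legendre transform and the Green's function. The
second solution is found as in \cite{HL12}, by modifying the nonlinearity and the
norm and applying the mountain pass theorem. The closest later work is that of
Huang, Lucia and Tarantello \cite[Theorem A]{HLT21}, who proved the sharp form of
the theorem for quadratic differentials and hyperbolic three-manifolds. There, as in
the related problem of Ding and Liu \cite{DL95}, the two solutions are a strict
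local minimum and a mountain pass.

Our proof uses one map $S_t$, whose fixed points are the solutions of \eqref{e}. It
preserves order and decreases the energy, and a one-line identity shows that an
orbit with energy bounded below accumulates at a solution. Given a strict
subsolution $w$, we look at the constants whose orbits eventually rise above $w$.
The orbit of $0$ gives a solution above $w$. The orbit of the infimum of these
constants gives a solution that is not above $w$. The same identity gives the
solution at $T_0$. The argument needs no linearization, no local minimum and no
minimax or degree theory, and the zeros of $q$ play no part in it.

Each ingredient has precedents. Monotone iteration is classical \cite{Ama76}, and
sub- and supersolutions were applied to \eqref{e} in \cite{LM13}. The energy
inequality is the usual one for convex splitting schemes \cite{ES93}. Critical
points have been found on the boundary of an invariant set of a descending flow by
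Liu and Sun \cite{LS01} and by Barutello and Terracini \cite{BT07}; compare the
threshold solutions of \cite{NST84}. Our identity comes from testing against the
constant $1$, a familiar device for exponential nonlinearities, and the integrated
equation is used in both \cite{HLL13} and \cite{HLT21}. What we add is the
combination, in which the order structure takes the place of both the stability
analysis and the minimax argument.

\subsection*{Plan of the paper}
In \S2 we quote the reduction to \eqref{e} and two textbook facts. In \S3 we prove
nonexistence for large $t$ and set up the iteration. In \S4 we construct the two
solutions and prove Theorem \ref{main}. The comparison with the stable branch in \S5
is not needed for the proof.

\section{Preliminaries}

\subsection{The Structure Equation}
We view $\CH$ as the space of negative lines for the Hermitian form
$\langle\cdot,\cdot\rangle$ of $\mathbb C^{2,1}$, with holomorphic sectional
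curvature $-4$. A conformal minimal Lagrangian immersion
$\varphi:\tilde\Sigma\to\CH$ has a horizontal lift $\psi$ with
$\langle\psi,\psi\rangle=-1$, and its cubic differential is
$\langle\psi_{zzz},\psi\rangle\,dz^3$. We say that $\varphi$ \emph{realizes}
$(\sigma,tq)$ if it is equivariant under a representation
$\pi_1(\Sigma)\to PU(2,1)$ and its cubic differential is the lift of $tq\,dz^3$.

\begin{theorem}[{Loftin--McIntosh \cite[Theorem 4.1]{LM13}}]\label{reduction}
If $\varphi$ realizes $(\sigma,tq)$, then its induced metric is the lift of
$e^ug_\sigma$ for a solution $u$ at $t$. Conversely, each solution at $t$ arises
from such a $\varphi$, which is unique up to isometries of $\CH$.
\end{theorem}

This is the statement that \eqref{e} is the integrability condition for the frame of
$\psi$; it says nothing about solvability. Different solutions give different
induced metrics, so Theorem \ref{main} amounts to counting the solutions at $t$.

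\subsection{Two Facts from Analysis}
On $H^1=H^1(\Sigma)$ we use the inner product
$(u,v)=\int_\Sigma(\nabla u\cdot\nabla v+2uv)$ and its norm $\|\cdot\|_{H^1}$.
Recall that $H^2(\Sigma)$ embeds continuously in $C^0(\Sigma)$.

\begin{itemize}
\item[(A)] The operator $R=(2-\Delta)^{-1}:L^2\to H^2$ is bounded, and $Rh\ge0$
whenever $h\ge0$. If moreover $h$ is smooth and $h\not\equiv0$, then $Rh>0$
everywhere, by the strong maximum principle.
\item[(B)] If $u_n\rightharpoonup u$ weakly in $H^1$, then $e^{ku_n}\to e^{ku}$ in
$L^2$ for every real $k$.
\end{itemize}
Fact (B) follows from Trudinger's inequality \cite[Theorem 2.46]{Aub98}, by which
$\int_\Sigma e^v$ is bounded on bounded subsets of $H^1$, together with Rellich's
theorem and the estimate
$\|e^{ku_n}-e^{ku}\|_{L^2}\le|k|\,\|e^{ku_n}+e^{ku}\|_{L^4}\|u_n-u\|_{L^4}$.

\section{Nonexistence and Compactness}

\subsection{Nonexistence}
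We start with the standard necessary conditions (compare \cite{LM13,HLL13}).

\begin{lem}\label{non}
If $u$ is smooth and $F(u,t)\ge0$, then $u\le0$ and
$3t^{2/3}\int_\Sigma V^{1/3}\le2A$.
\end{lem}

\begin{proof}
At a maximum point of $u$ we have $\Delta u\le0$, hence $e^u\le1$. Integrating
$F(u,t)\ge0$ and using the arithmetic--geometric mean inequality, we get
\[
2A\ge\int_\Sigma\big(e^u+e^u+t^2Ve^{-2u}\big)\ge3t^{2/3}\int_\Sigma V^{1/3}.
\qedhere
\]
\end{proof}

\subsection{The Iteration}
Let $X=\{u\in H^1:u\le0\}$, a weakly closed subset of $H^1$. For $u\in X$ define
\[
S_tu=R\,f_t(u),\qquad\text{where}\quad f_t(r)=2r+2-2e^r-t^2Ve^{-2r}.
\]
At each point of $\Sigma$, the function $f_t$ is nondecreasing on $(-\infty,0]$ and
$f_t(0)\le0$. By (A) and (B), $S_t$ therefore maps $X$ into $X\cap H^2$. For smooth
$u\in X$ we have
\begin{equation}\label{SF}
S_tu-u=R\,F(u,t).
\end{equation}
Fixed points of $S_t$ are smooth by elliptic regularity, so by \eqref{SF} and Lemma
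\ref{non} they are exactly the solutions at $t$. We also use the energy
\[
I_t(u)=\int_\Sigma\Big(\tfrac12|\nabla u|^2+2e^u-2u-\tfrac12t^2Ve^{-2u}\Big),
\]
which is continuous on $H^1$ by (B).

\begin{lem}\label{S}
Let $u$, $\tilde u$ and $u_n$ belong to $X$.
\begin{enumerate}
\item[(a)] If $u\le\tilde u$, then $S_tu\le S_t\tilde u$.
\item[(b)] If $t_n\to t$ and $u_n\rightharpoonup u$ in $H^1$, then
$S_{t_n}u_n\to S_tu$ in $H^2$, hence uniformly.
\item[(c)] $I_t(S_tu)\le I_t(u)-\frac12\|S_tu-u\|_{H^1}^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (A) and the monotonicity of $f_t$, and part (b) from (A) and
(B). For (c), write $I_t(u)=\frac12\|u\|_{H^1}^2-\int_\Sigma\Phi(u)$ with
$\Phi(r)=r^2+2r-2e^r+\frac12t^2Ve^{-2r}$. Since $\Phi'=f_t$, the function $\Phi$ is
convex on $(-\infty,0]$. So for $v=S_tu$,
\[
\int_\Sigma\big(\Phi(v)-\Phi(u)\big)\ge\int_\Sigma f_t(u)(v-u)=(v,v-u),
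\]
and therefore
\[
I_t(v)-I_t(u)\le\tfrac12\|v\|_{H^1}^2-\tfrac12\|u\|_{H^1}^2-(v,v-u)
=-\tfrac12\|v-u\|_{H^1}^2.\qedhere
\]
\end{proof}

\subsection{The Estimate for Compactness}
The next lemma is the only a priori estimate we need.

\begin{lem}\label{compact}
Suppose that $t_n\to t$, and that $u_n\in X$ satisfy $\sup_nI_{t_n}(u_n)<\infty$ and
$\|S_{t_n}u_n-u_n\|_{H^1}\to0$. Then a subsequence of $S_{t_n}u_n$ converges in
$H^2$ to a solution at $t$.
\end{lem}

\begin{proof}
For any $u\in X$ and any $t$, integrating $(2-\Delta)S_tu=f_t(u)$ over $\Sigma$
gives
\[
\tfrac12t^2\int_\Sigma Ve^{-2u}=A-\int_\Sigma e^u+\int_\Sigma(u-S_tu).
\]
We substitute this for the last term of $I_t(u)$. As $-u=|u|$, we obtain
\begin{equation}\label{id}
\int_\Sigma\Big(\tfrac12|\nabla u|^2+3e^u+2|u|\Big)=I_t(u)+A+\int_\Sigma(u-S_tu).
\end{equation}
The right side is bounded above along $(u_n,t_n)$, so $u_n$ is bounded in $H^1$ by
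the Poincar\'e inequality. Along a subsequence $u_n\rightharpoonup u\in X$, and
$S_{t_n}u_n\to S_tu$ in $H^2$ by Lemma \ref{S}(b). Since $S_{t_n}u_n-u_n\to0$, we
conclude that $S_tu=u$.
\end{proof}

\section{Non-Uniqueness}

\subsection{Two Solutions from One Barrier}
A \emph{barrier for $t$} is a smooth function $w\le0$ such that $S_tw>w$ everywhere
on $\Sigma$. By Lemma \ref{non}, \eqref{SF} and (A),
\begin{equation}\label{barrier}
\text{a smooth $w$ with $F(w,t)\ge0$ and $F(w,t)\not\equiv0$ is a barrier for $t$.}
\end{equation}

\begin{theorem}\label{two}
If $w$ is a barrier for some $t>0$, then there are two distinct solutions $u^+$ and
$u^-$ at $t$. Moreover $u^+>w$ and $I_t(u^+)\le2A$.
\end{theorem}

\begin{proof}
Write $S=S_t$ and $I=I_t$, and put $m=\frac12t^2\int_\Sigma Ve^{-2w}$. By Lemma
\ref{S}(a) and the formula for $I$,
\begin{equation}\label{trap}
u\in X,\ u\ge w\quad\Longrightarrow\quad Su\ge Sw>w\quad\text{and}\quad I(u)\ge-m.
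\end{equation}
Regarding constants as functions on $\Sigma$, let
\[
\Ccal=\{c\le0:\ S^nc>w\text{ everywhere on $\Sigma$, for some }n\ge1\}.
\]
This set contains $0$ by \eqref{trap}, and it is open in $(-\infty,0]$ by Lemma
\ref{S}(b). If $c\in\Ccal$, then \eqref{trap} gives $I(S^nc)\ge-m$ for all large
$n$. The energy does not increase along an orbit, so in fact
\begin{equation}\label{lower}
I(S^nc)\ge-m\qquad\text{for all }n\ge0.
\end{equation}
On the other hand,
$I(c)=2A(e^c-c)-\frac12t^2e^{-2c}\int_\Sigma V\to-\infty$ as $c\to-\infty$. Hence
$c_0=\inf\Ccal$ is finite. Since $\Ccal$ is open, $c_0\notin\Ccal$. Since each
$I(S^nc)$ is continuous in $c$, \eqref{lower} still holds for $c=c_0$.

Now let $c$ be $0$ or $c_0$. By Lemma \ref{S}(c) and \eqref{lower},
\[
I(S^nc)\le I(c)\qquad\text{and}\qquad
\sum_{n\ge0}\|S^{n+1}c-S^nc\|_{H^1}^2\le2\big(I(c)+m\big).
\]
By Lemma \ref{compact}, a subsequence of $S^nc$ converges in $H^2$, hence uniformly,
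to a solution at $t$. Call it $u^+$ for $c=0$, and $u^-$ for $c=c_0$.

We have $I(u^+)\le I(0)\le2A$. By \eqref{trap} the orbit of $0$ stays above $w$, so
$u^+\ge w$ and then $u^+=Su^+>w$. If we also had $u^->w$ everywhere, uniform
convergence would put $c_0$ in $\Ccal$. Therefore $u^-\ne u^+$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{reduction} it suffices to count solutions. Define
\[
T_0=\sup\{t\ge0:\text{there is a solution at }t\}.
\]
Lemma \ref{non} shows that $T_0<\infty$, and (iii) holds by definition. For small
$t>0$ we have $F(\log\frac23,t)=\frac23-\frac94t^2V>0$, so $T_0>0$ by
\eqref{barrier} and Theorem \ref{two}.

(i) Given $0<t<T_0$, choose a solution $w$ at some $s>t$. Then
$F(w,t)=(s^2-t^2)Ve^{-2w}$, so $w$ is a barrier for $t$ by \eqref{barrier}. Theorem
\ref{two} gives two solutions at $t$.

(ii) Let $t_n\nearrow T_0$, and let $u_n$ be the solution $u^+$ at $t_n$ just found.
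Then $S_{t_n}u_n=u_n$ and $I_{t_n}(u_n)\le2A$, so Lemma \ref{compact} gives a
solution at $T_0$.

For uniqueness, note that there is no barrier for $T_0$. Indeed, by Lemma \ref{S}(b)
it would also be a barrier for some $t>T_0$, and Theorem \ref{two} would contradict
(iii). But if there were two distinct solutions at $T_0$, their average $w$ would
satisfy $F(w,T_0)\ge0$ and $F(w,T_0)\not\equiv0$, by strict convexity of the
exponential. It would thus be a barrier for $T_0$. \qed

\section{The Stable Branch}

It remains to compare $T_0$ with the constant of \cite{HLL13}. For a solution $u$ at
$t$, let $\mu(u,t)$ be the lowest eigenvalue of the linearized operator
\[
L=-\Delta+2e^u-2t^2Ve^{-2u}.
\]
In \cite{HLL13} the curve of solutions issuing from $(0,0)$ is followed while
$\mu>0$, and the constant there is the parameter at which $\mu$ reaches $0$. The
following proposition shows that this parameter is our $T_0$. Its proof is the usual
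convexity argument, as in \cite{CR75}.

\begin{pro}
For $0<t<T_0$, the solution $u^+$ is the largest solution at $t$. It has $\mu>0$,
and every other solution at $t$ has $\mu<0$. The solution at $T_0$ has $\mu=0$.
\end{pro}

\begin{proof}
Any solution $u$ at $t$ satisfies $u=S_t^nu\le S_t^n0$ for all $n$, so $u\le u^+$.
In particular $u^+$ does not depend on the barrier.

Let $u$ be a solution at $t$, and let $\phi>0$ be a first eigenfunction of $L$. If
$v$ is a solution at $s$, convexity of the exponential gives
\[
L(u-v)\ge F(v,t)=(s^2-t^2)Ve^{-2v},
\]
with strict inequality wherever $u\ne v$. So if $u\not\equiv v$,
\[
\mu(u,t)\int_\Sigma\phi\,(u-v)>(s^2-t^2)\int_\Sigma\phi\,Ve^{-2v}.
\]
Suppose $0<t<T_0$. If $u=u^+$, take for $v$ the solution at $T_0$. It is a barrier
for $t$, so $u>v$ and hence $\mu>0$. If $u\ne u^+$, take $v=u^+$ and $s=t$ to get
$\mu<0$.

Finally, suppose $t=T_0$ and $\mu\ne0$. Then
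$F(u-\epsilon\mu\phi,T_0)=\epsilon\mu^2\phi+O(\epsilon^2)$ is positive for small
$\epsilon>0$. This gives a barrier for $T_0$, which we have excluded.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} also locates the threshold:
\[
\Big(\max_\Sigma\|q\|\Big)^{-1}\le\sqrt{54}\;T_0\le
\Big(\frac1A\int_\Sigma\|q\|^{2/3}\Big)^{-3/2}.
\]
The upper bound is Lemma \ref{non}. The lower bound comes from the barrier
$\log\frac23$ and agrees with \cite[Theorem 5.1]{LM13}.
\end{rem}

\end{document}
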